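\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[$l_p$-symmetric approximation]{Symmetric approximation of frames and bases for every exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Frank--Paulsen--Tiballi theorem on approximation of frames by normalized tight frames from square summable errors to errors in $l_p$, $0<p\le\infty$. We give a necessary and sufficient condition for a best approximation to exist. Uniqueness holds for all frames with lower bound $C$ exactly when $2-\sqrt C\le p<\infty$, and for all Riesz bases exactly when $4-2\sqrt2\le p<\infty$.
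\end{abstract}
\maketitle

Let $\{f_j\}$ be a frame with bounds $C\le D$ of a closed subspace $K$ of a Hilbert space $H$. Define $F:l_2\to H$ by $Fe_j=f_j$, write $F=W|F|$ for the polar decomposition, and let $P$ be the projection onto $(\ker F)^\perp$. M.~Frank, V.~I.~Paulsen and T.~R.~Tiballi extended L\"owdin's symmetric orthogonalization to this setting, \cite[Th.~2.3]{FPT}. They minimized $\sum_j\|\mu_j-f_j\|^2$ over the normalized tight frames $\{\mu_j\}$ that are weakly similar to $\{f_j\}$. The sum can be made finite precisely when $P-|F|$ is Hilbert-Schmidt. In that case there is a unique minimizer, it spans $K$, and it is the canonical frame $\{We_j\}$.

Weak similarity was later removed by J.~Antezana and E.~Chiumiento for finite frames, \cite{AC}, and by Chiumiento in general, \cite{Ch}. Chiumiento and P.~Massey treated all symmetrically normed ideals, \cite{CM}. These papers measure the error through the singular values of an operator, and their solutions are built from $W$. The individual errors $\|\mu_j-f_j\|$ behave differently. For every finite $p\ne2$ there is a Riesz basis at finite $l_p$-distance from an orthonormal basis but at infinite $l_p$-distance from $\{We_j\}$, see Example \ref{ex-lowdin}. In finite dimensions, weighted sums of squares were minimized by B.~C.~Carlson and J.~M.~Keller, \cite{CK}. The case $p=1$ is an instance of the non-convex robust Procrustes problem, for which T.~Amir, S.~Kovalsky and N.~Dym found a convex relaxation that is accurate up to a factor $\sqrt2$, \cite{AKD}. Exact convex relaxations of some constrained problems for orthogonal matrices are due to A.~Ramachandran, K.~Shu and A.~L.~Wang, \cite{RSW}.

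Our aim is to settle existence and uniqueness for the $l_p$-norm of the sequence of errors in the whole range $0<p\le\infty$. Theorem \ref{main} shows that a best approximation exists if and only if $F^*F-P$ is the real part of an operator $T=PTP$ with $\{\|Te_j\|\}\in l_p$. For finite $p$ every best approximation spans $K$. It is unique if $2-\sqrt C\le p<\infty$, and this range is exact for every $C$. For $p\ge2$ we also compute the distance, and $p=2$ gives back the theorem of \cite{FPT}. Thus uniqueness for all frames requires $p\ge2$. For Riesz bases the critical exponent drops to
\[
 4-2\sqrt2=1.1715\ldots,
\]
and existence can be read off from the moduli of the entries of $F^*F-I$ (Theorem \ref{riesz}).

Section one proves the finite-dimensional convexity theorem behind both critical exponents. Section two contains the main theorem, whose existence part rests on an operator Riccati equation. Riesz bases are the subject of section three. In section four we drop weak similarity. For $p\ne2$ a finite distance is then attained for all frames with lower bound $C$ if and only if $C\ge1$. When weak similarity is dropped and both $p<2$ and $C<1$, we have no criterion for the distance to be finite.

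\section{Weighted approximation of finitely many frame elements}

Hilbert spaces are complex and separable, and the index set is $\mathbb N$ or a finite initial segment of it. We write $x\otimes y$ for the operator $z\mapsto\langle z,y\rangle x$, and $\|\cdot\|_{c_1}$, $\|\cdot\|_{c_2}$ for the trace norm and the Hilbert-Schmidt norm. Throughout, $\{f_j\}$ is a \emph{frame} of a closed subspace $K\subseteq H$, that is, $f_j\in K$ and
\[
 C\|x\|^2\le\sum_j|\langle x,f_j\rangle|^2\le D\|x\|^2\qquad(x\in K)
\]
with constants $C,D>0$ that need not be optimal. The frame is \emph{normalized tight} if one can take $C=D=1$. With $F$ and $P$ as above put
\[
 M=(\ker F)^\perp,\qquad u_j=Pe_j,\qquad \gamma=\sqrt C .
\]
Then $f_j=Fu_j$, and $\gamma\|x\|\le\|Fx\|\le\sqrt D\|x\|$ for $x\in M$. Operators on a subspace are extended by zero when necessary.

The normalized tight frames of subspaces of $H$ are the sequences $\{Xe_j\}$, where $X:l_2\to H$ is a partial isometry. Such a frame is \emph{weakly similar} to $\{f_j\}$ if it is the image of $\{f_j\}$ under an isomorphism of the closed spans, which means that $\ker X=\ker F$. So our competitors are the sequences $\{Xu_j\}$ for isometries $X:M\to H$.

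Let $\mathcal C$ be the set of all contractions $M\to H$. It is convex, and it is compact and metrizable in the weak operator topology. The functions
\[
 \eta_j(X)=\|u_j\|^2+\|f_j\|^2-2\re\langle Xu_j,f_j\rangle
\]
are affine and continuous on $\mathcal C$, with values in $[0,(1+\sqrt D)^2]$. For an isometry we have $\eta_j(X)=\|Xu_j-f_j\|^2$.

\begin{definition}
The \emph{weighted error} of a finitely supported sequence $w=\{w_j\}$ of non-negative numbers is $\beta(w)=\min_{X\in\mathcal C}\sum_jw_j\eta_j(X)$.
\end{definition}

Trace duality gives
\begin{equation}\label{beta}
 \beta(w)=\sum_jw_j\bigl(\|u_j\|^2+\|f_j\|^2\bigr)-2\Bigl\|\sum_jw_j\,f_j\otimes u_j\Bigr\|_{c_1}.
\end{equation}
Let $w\in(0,\infty)^n$ and $M_n={\rm span}\{u_1,\dots,u_n\}$. On $M_n$ the operator $B=\sum_{j\le n}w_j\,u_j\otimes u_j$ is positive and invertible. In the polar decomposition
\[
 FB=UG,\qquad G=|FB|,
\]
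the factor $U=U(w)$ is an isometry of $M_n$ onto $F(M_n)$. It attains the minimum $\beta(w)$, because $\sum_jw_j\langle Uu_j,f_j\rangle=\tr G$. For bases this is the weighted orthogonalization of \cite{CK}. From $CB^2\le G^2\le DB^2$ and the operator monotonicity of the square root we get
\begin{equation}\label{GB}
 \gamma B\le G\le\sqrt D\,B .
\end{equation}
The function $\beta$ is concave. We shall see that it becomes convex when the weights are replaced by suitable negative powers. For bases the power is determined by the following inequality.

\begin{lemma}\label{matrix}
Let $A\ge0$ and $L=-L^*$ be operators on $\mathbb C^n$, and let $v_1,\dots,v_n>0$. Then
\[
 \tr(L^*LA)\ge(2\sqrt2-2)\sum_j\frac{v_j\,(\re\langle Ae_j,Le_j\rangle)^2}{\|Ae_j-v_je_j\|^2},
\]
where terms with vanishing denominator are omitted.
\end{lemma}

\begin{proof}
Call the sum $\sigma$. Put $d_j=v_j\re\langle Ae_j,Le_j\rangle/\|Ae_j-v_je_j\|^2$, with $d_j=0$ for the omitted indices. Let $\Delta=\diag(d_j)$ and $Y(t)=\diag(d_je^{-v_jt})$. Computing column by column we find
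\[
 \re\tr(L^*A\Delta)=\sigma,\qquad \int_0^\infty\|AY+\dot Y\|_{c_2}^2\,dt=\frac\sigma2 .
\]
Now take matrix entries in an orthonormal basis of eigenvectors of $A$, with eigenvalues $\lambda_k\ge0$. Set
\[
 m_{kl}=\frac{\lambda_k+\lambda_l}2,\qquad r_{kl}=\Bigl(\frac{\lambda_k^2+\lambda_l^2}2\Bigr)^{1/2},
\]
so that $m_{kl}\le r_{kl}\le\sqrt2\,m_{kl}$. Since $Y$ is self-adjoint, we may symmetrize in $k$ and $l$ to obtain
\begin{align*}
 \|AY+\dot Y\|_{c_2}^2&=\sum_{k,l}\Bigl(r_{kl}^2|Y_{kl}|^2+|\dot Y_{kl}|^2+m_{kl}\frac d{dt}|Y_{kl}|^2\Bigr)\\
 &\ge\sum_{k,l}(m_{kl}-r_{kl})\frac d{dt}|Y_{kl}|^2 .
\end{align*}
Integration yields $\sum_{k,l}(r_{kl}-m_{kl})|\Delta_{kl}|^2\le\sigma/2$. Since $L$ is skew-adjoint,
\[
 \sigma=\sum_{k,l}\frac{\lambda_k-\lambda_l}2\,\overline{L_{kl}}\,\Delta_{kl},\qquad
 \tr(L^*LA)=\sum_{k,l}m_{kl}|L_{kl}|^2 .
\]
Moreover $(\lambda_k-\lambda_l)^2/4=r_{kl}^2-m_{kl}^2\le(1+\sqrt2)\,m_{kl}(r_{kl}-m_{kl})$. The Cauchy-Schwarz inequality now gives $\sigma^2\le(1+\sqrt2)\tr(L^*LA)\,\sigma/2$, which is the assertion.
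\end{proof}

\begin{theorem}\label{convex}
Let $0<p<2$, and suppose that one of the following holds:
\begin{enumerate}
\item[(a)] $p\ge2-\sqrt C$;
\item[(b)] $\{f_j\}$ is a Riesz basis of $K$ and $p\ge4-2\sqrt2$.
\end{enumerate}
Let $s(t)$ be an affine path in $(0,\infty)^n$. Put $w_j=s_j^{1-2/p}$ and $\varepsilon_j=\|U(w)u_j-f_j\|$. Then
\[
 \frac{d^2}{dt^2}\,\beta(w(t))\ge c\,\frac{\dot w_k^2}{w_k}\,\varepsilon_k^4\qquad(1\le k\le n),
\]
where $c>0$ depends only on $p$, $C$ and $D$.
\end{theorem}

\begin{proof}
The operators $G$ and $U=FBG^{-1}$ are smooth in $t$, and the range of $U$ is fixed. Hence $\dot U=UL$ with $L=-L^*$ on $M_n$. Put $b_j=\re\langle Lu_j,U^*f_j\rangle$, so that $\frac d{dt}\varepsilon_j^2=-2b_j$. As $\re\langle Lu_j,u_j\rangle=0$, we have
\begin{equation}\label{bj}
 |b_j|\le\|Lu_j\|\,\varepsilon_j .
\end{equation}
Write $\phi(t)=\beta(w(t))=\sum_jw_j\varepsilon_j^2$. Since $\sum_jw_jb_j=\re\tr(L^*G)=0$, we get $\dot\phi=\sum_j\dot w_j\varepsilon_j^2$. Using $\ddot w_j=\frac2{2-p}\dot w_j^2/w_j$ we obtain
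\begin{equation}\label{second}
 \ddot\phi=\frac2{2-p}\sum_j\frac{\dot w_j^2}{w_j}\varepsilon_j^2-2\Theta,\qquad\text{where }\Theta=\sum_j\dot w_jb_j .
\end{equation}
Differentiating $G=U^*FB$ gives $\dot G=-LG+U^*F\dot B$. Because $\re\tr(L^*\dot G)=0$, it follows that $\Theta=\tr(L^*LG)$.

In the remaining sums we omit the indices with $\varepsilon_j=0$, for which $b_j=0$. Put $\Sigma=\sum_jw_jb_j^2/\varepsilon_j^2$ and $A=G-\gamma B$. By \eqref{GB} and \eqref{bj} we have $A\ge0$ and
\begin{equation}\label{split}
 \Theta=\gamma\sum_{j\le n}w_j\|Lu_j\|^2+\tr(L^*LA)\ge\gamma\Sigma+\tr(L^*LA),
\end{equation}
where the middle sum runs over all $j\le n$. We claim that, with $c_0=c_0(C,D)>0$,
\begin{equation}\label{key}
 \Theta\ge(2-p)\Sigma+c_0w_kb_k^2 .
\end{equation}

Assume (a). From $U^*F=\gamma I+AB^{-1}$ on $M_n$ we see that
\[
 b_k=\re\langle A^{1/2}Lu_k,A^{1/2}B^{-1}u_k\rangle .
\]
Here $\|A^{1/2}Lu_k\|^2\le\tr(L^*LA)$, as $\|u_k\|\le1$. Also $A\le\sqrt D\,B$ and $w_k\,u_k\otimes u_k\le B$, so
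\[
 \|A^{1/2}B^{-1}u_k\|^2\le\sqrt D\,\langle B^{-1}u_k,u_k\rangle\le\sqrt D/w_k .
\]
Thus \eqref{split} implies \eqref{key} with $c_0=D^{-1/2}$.

Assume (b), so that $u_j=e_j$. We may suppose that $\gamma<1$, since otherwise (a) holds. Apply Lemma \ref{matrix} with $v_j=(1-\gamma)w_j$. Then $Ae_j-v_je_j=w_j(U^*f_j-e_j)$ has norm $w_j\varepsilon_j$, and $\re\langle Ae_j,Le_j\rangle=w_jb_j$. By \eqref{split},
\[
 \Theta\ge\bigl(\gamma+(2\sqrt2-2)(1-\gamma)\bigr)\Sigma\ge(2-p)\Sigma+(3-2\sqrt2)\gamma\,\Sigma .
\]
This gives \eqref{key}, because $\Sigma\ge w_kb_k^2/(1+\sqrt D)^2$.

Finally let $\alpha_j=(2-p)/\varepsilon_j^2$ for $j\ne k$ and $\alpha_k=(2-p)/\varepsilon_k^2+c_0$. By \eqref{key},
\[
 \Theta=2\Theta-\Theta\le\sum_j(2\dot w_jb_j-\alpha_jw_jb_j^2)\le\sum_j\frac{\dot w_j^2}{\alpha_jw_j}.
\]
Inserting this into \eqref{second} we arrive at
\[
 \ddot\phi\ge\frac{2c_0}{(2-p)(2-p+c_0\varepsilon_k^2)}\,\frac{\dot w_k^2}{w_k}\,\varepsilon_k^4 ,
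\]
and the bound $\varepsilon_k\le1+\sqrt D$ completes the proof.
\end{proof}

\section{$l_p$-symmetric approximation of frames in separable Hilbert spaces}

For $0<p\le\infty$ and an operator $T$ defined on $l_2$, let $\|T\|_{(p)}\in[0,\infty]$ be the $l_p$-(quasi-)norm of the sequence $\{\|Te_j\|\}$. Put
\[
 \delta_p=\inf\{\|X-F\|_{(p)}: X:M\to H\text{ is an isometry}\}.
\]

\begin{definition}
A normalized tight frame $\{\nu_j\}$ of a subspace of $H$ is an \emph{$l_p$-symmetric approximation} of $\{f_j\}$ if the two frames are weakly similar and the $l_p$-norm of $\{\|\nu_j-f_j\|\}$ is finite and equal to $\delta_p$.
\end{definition}

A weak limit of isometries is in general only a contraction. To return from contractions to isometries we solve a Riccati equation. Its solvability is familiar from control theory, and the proof below uses D.~L.~Kleinman's iteration, \cite{Kl}. We include it because we need the last assertion.

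\begin{lemma}\label{riccati}
Let $T$ and $Q\ge0$ be bounded operators on a Hilbert space. There is a bounded $Y\ge0$ with $Y^2+TY+YT^*=Q$. If $TT^*+Q$ is invertible, then $Y$ can be chosen so that $T+Y$ is invertible.
\end{lemma}

\begin{proof}
Call $Z$ stable if $\|e^{-tZ}\|$ decays exponentially as $t\to\infty$. A stable $Z$ is invertible, and the equation $ZY+YZ^*=R$ has the unique solution $Y=\int_0^\infty e^{-tZ}Re^{-tZ^*}dt$, which is positive if $R$ is. Conversely, $Z$ is stable if $ZY+YZ^*\ge cI$ for some $Y\ge0$ and $c>0$. Indeed, $Y$ is then bounded below, and $g(t)=\langle Ye^{-tZ^*}x,e^{-tZ^*}x\rangle$ satisfies $\dot g\le-c\,g/\|Y\|$.

Let $c_n=1/(n+1)$ and $Y_0=(\|T\|+1)I$, so that $T+Y_0$ is stable. If $Y_n\ge0$ is given and $Z_n=T+Y_n$ is stable, define $Y_{n+1}\ge0$ by
\[
 Z_nY_{n+1}+Y_{n+1}Z_n^*=Q+c_nI+Y_n^2 .
\]
With $R_n=c_nI+(Y_{n+1}-Y_n)^2$ this reads
\begin{equation}\label{newton}
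 Y_{n+1}^2+TY_{n+1}+Y_{n+1}T^*=Q+R_n .
\end{equation}
Hence $Z_{n+1}Y_{n+1}+Y_{n+1}Z_{n+1}^*=Q+R_n+Y_{n+1}^2$, so $Z_{n+1}$ is stable and the recursion continues. The difference $E=Y_{n+1}-Y_{n+2}$ satisfies $Z_{n+1}E+EZ_{n+1}^*=R_n-c_{n+1}I\ge0$. Thus $Y_1\ge Y_2\ge\dots\ge0$. By \eqref{newton} the strong limit $Y$ solves our equation.

Suppose that $TT^*+Q\ge a^2I$ with $a>0$. By \eqref{newton}, $Z_nZ_n^*\ge a^2I$ for $n\ge1$. Since $Z_n$ is invertible, this implies $\|Z_nx\|\ge a\|x\|$ for all $x$. In the limit both $T+Y$ and its adjoint are bounded below.
\end{proof}

\begin{proposition}\label{dominate}
For every $X\in\mathcal C$ there is an isometry $U$ of $M$ onto $K$ with $\eta_j(U)\le\eta_j(X)$ for all $j$, and at least one of these inequalities is strict unless $U=X$.
\end{proposition}

\begin{proof}
On $M$ put $\Gamma=F^*F$, $T=F^*X$ and $Q=\Gamma-TT^*\ge0$. Lemma \ref{riccati} provides $Y\ge0$ such that $Z=T+Y$ is invertible and $ZZ^*=\Gamma$. Then $U=F\Gamma^{-1}Z$ has range $K$, and $U^*U=Z^*\Gamma^{-1}Z=I$. From $F^*U=F^*X+Y$ we get
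\[
 \eta_j(U)=\eta_j(X)-2\langle Yu_j,u_j\rangle .
\]
If all these corrections vanish, then $Y=0$, since the $u_j$ span a dense subspace of $M$. In that case $Ux$ is the projection of $Xx$ onto $K$ for each $x$. As $\|Xx\|\le\|x\|=\|Ux\|$, we conclude that $X=U$.
\end{proof}

The next lemma replaces the isometry condition by a linear one. We write $\re T=(T+T^*)/2$.

\begin{lemma}\label{linear}
Let $\mathcal T$ be the set of bounded operators $T=PTP$ on $l_2$ with $\re T=F^*F-P$.
\begin{enumerate}
\item[(i)] For each isometry $X:M\to H$ there is $T\in\mathcal T$ with
\[ \|Tx\|\le(1+\sqrt D)\|(X-F)x\|\quad\text{for all }x. \]
\item[(ii)] For each $T\in\mathcal T$ there is an isometry $X:M\to H$ with
\[ (1+\sqrt C)\|(X-F)x\|\le\|Tx\|\quad\text{for all }x. \]
\end{enumerate}
\end{lemma}

\begin{proof}
For (i) take $T=(F+X)^*(F-X)$. For (ii) solve $\dot V=\frac12(V^*)^{-1}T$, $V(0)=I$, in the invertible operators on $M$. The derivative of $V^*V$ is $\re T$, so $V^*V=(1-t)I+tF^*F$. For $0\le t\le1$ this gives $\|V^{-1}\|\le(1-t+tC)^{-1/2}$, and therefore the solution exists on all of $[0,1]$. Now $X=FV(1)^{-1}$ is an isometry and $F-X=X(V(1)-I)$. Hence
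\[
 \|(F-X)x\|\le\|Tx\|\int_0^1\frac{dt}{2\sqrt{1-t+tC}}=\frac{\|Tx\|}{1+\sqrt C}.\qedhere
\]
\end{proof}

We also use the minimax theorem in the following form, \cite{Fan}. Let $g(X,w)$ be affine and continuous in $X$ on a compact convex set, and affine in $w$ on a convex set. Then $\min_X\sup_wg=\sup_w\min_Xg$.

\begin{theorem}\label{main}
Let $\{f_j\}$ be a frame of $K\subseteq H$ with bounds $C$ and $D$. Let $0<p\le\infty$, and put $\tau_p=\inf\{\|T\|_{(p)}:T\in\mathcal T\}$.
\begin{enumerate}
\item[(i)] We have
\[
 \frac{\tau_p}{1+\sqrt D}\le\delta_p\le\frac{\tau_p}{1+\sqrt C}.
\]
An $l_p$-symmetric approximation exists if and only if $\tau_p<\infty$. In that case there is one that spans $K$, and for $p<\infty$ all of them span $K$.
\item[(ii)] If $2-\sqrt C\le p<\infty$, there is at most one $l_p$-symmetric approximation. For every other pair $(C,p)$ some frame of $\mathbb C^2$ with lower bound $C$ has more than one.
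\item[(iii)] Let $2\le p\le\infty$, and let $r$ be the exponent conjugate to $p/2$. With $\beta$ as in \eqref{beta},
\[
 \delta_p^2=\sup\{\beta(w): w\ge0\text{ finitely supported},\ \|w\|_r\le1\}.
\]
If $p$ and $\delta_p$ are finite, the approximation $\{Uu_j\}$ satisfies $FB=U|FB|$, where $B=\sum_j\|Uu_j-f_j\|^{p-2}\,u_j\otimes u_j$.
\end{enumerate}
\end{theorem}

For $p=2$ the weights in (iii) are read as $1$. Then $B=P$ and $U=W$, so $\delta_2=\|P-|F|\|_{c_2}$. This is \cite[Th.~2.3]{FPT}.

\begin{proof}
(i) The estimate follows from Lemma \ref{linear}. Let $N(X)$ be the $l_p$-norm of $\{\eta_j(X)^{1/2}\}$. The function $N$ is lower semicontinuous on $\mathcal C$ and so has a minimum. By Proposition \ref{dominate} the minimum is attained at an isometry onto $K$, and hence it equals $\delta_p$. The strictness assertion in that proposition shows in addition:
\begin{equation}\label{onto}
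 \text{if $p,\delta_p<\infty$, every minimizer of $N$ on $\mathcal C$ is an isometry onto $K$.}
\end{equation}

(ii) Let $m=\delta_p^p<\infty$, and let $X_0$, $X_1$ be minimizers. It suffices to show that their midpoint minimizes $N$. It is then an isometry by \eqref{onto}, and the parallelogram law gives $X_0=X_1$. For $p\ge2$ this is clear, because $N^p$ is convex. For $p<2$ we prove that $\eta_j(X_0)=\eta_j(X_1)$ for all $j$, which suffices because the $\eta_j$ are affine.

For $0\le t\le1$ put
\[
 s_j(t)=(1-t)\eta_j(X_0)^{p/2}+t\,\eta_j(X_1)^{p/2},
\]
so that $\sum_js_j(t)=m$. Let $\phi_n(t)$ be the value of $\beta$ at the weights $w_j=(s_j(t)+1/n)^{1-2/p}$, $j\le n$, and let $U_n(t)\in\mathcal C$ be the corresponding polar factor. Testing with $X_0$ and $X_1$ gives $\phi_n(0)\le m$ and $\phi_n(1)\le m$. By Theorem \ref{convex} the function $\phi_n$ is convex, so $0\le\phi_n\le m$ on $[0,1]$.

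Take any points $t_n\in[0,1]$ and any subsequence along which $t_n\to t$, $U_n(t_n)\to X\in\mathcal C$ and $\phi_n(t_n)\to\ell$. We claim that
\begin{equation}\label{limit}
 \ell=m\qquad\text{and}\qquad\eta_j(X)^{p/2}=s_j(t)\quad\text{for all }j .
\end{equation}
If $s_j(t)=0$, the $j$-th weight tends to infinity, and so $\eta_j(X)=0$. For the other indices Fatou's lemma gives $\sum_js_j(t)^{1-2/p}\eta_j(X)\le\ell$. We now use the inequality underlying the method of reweighted least squares,
\[
 \eta^{p/2}\le\tfrac p2\,s^{1-2/p}\eta+(1-\tfrac p2)\,s\qquad(\eta\ge0,\ s>0),
\]
in which equality holds only if $\eta^{p/2}=s$. Summation gives
\[
 m\le N(X)^p\le\tfrac p2\,\ell+(1-\tfrac p2)\,m\le m ,
\]
and \eqref{limit} follows.

By compactness, \eqref{limit} implies $\phi_n(1/2)\to m$. Hence
\[
 0\le\int_0^1\min(t,1-t)\,\ddot\phi_n(t)\,dt=\phi_n(0)+\phi_n(1)-2\phi_n(1/2)\longrightarrow0 .
\]
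Suppose that some $s_k$ is not constant. Then
\[
 \dot w_k^2/w_k=(1-2/p)^2\,\dot s_k^2\,(s_k+1/n)^{-1-2/p}
\]
is bounded away from zero, uniformly in $t$ and $n\ge k$. The constant in Theorem \ref{convex} is independent of $n$, so there are $t_n\in[1/3,2/3]$ with $\eta_k(U_n(t_n))\to0$. This contradicts \eqref{limit}, because $s_k>0$ on $[1/3,2/3]$. Uniqueness is proved. The second assertion of (ii) is Example \ref{ex-sharp} below.

(iii) We have $N(X)^2=\sup_w\sum_jw_j\eta_j(X)$, with $w$ as in the statement. The formula follows from the minimax theorem.

Let $p$ and $\delta_p$ be finite, and let $U$ be the minimizer. The weights defining $B$ are bounded, so $B$ is a bounded operator on $M$. Take a unit vector $y\in M$ and a number $z$ with $|1-z|\le1$. For $0\le t\le1$ the operator $X_t=U(I-tz\,y\otimes y)$ is a contraction, and
\[
 \eta_j(X_t)=\eta_j(U)+2t\re\bigl(z\langle u_j,y\rangle\langle Uy,f_j\rangle\bigr).
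\]
The coefficients of $t$ are absolutely summable, so $N(X_t)^p$ may be differentiated termwise at $t=0$. We obtain $\re(z\langle BF^*Uy,y\rangle)\ge0$. The argument of $z$ can be any number in $(-\pi/2,\pi/2)$, so $\langle BF^*Uy,y\rangle\ge0$. Thus $U^*FB\ge0$. Since $U$ maps $M$ isometrically onto $K$, this means that $FB=U|FB|$.
\end{proof}

\begin{example}\label{ex-sharp}
Let $\gamma>0$. For $p=\infty$ the basis $f_1=(\gamma+2)e_1$, $f_2=\gamma e_2$ of $\mathbb C^2$ has the two best approximations $\{e_1,\pm e_2\}$.

Now let $p<2$. Take $\lambda>\max(\gamma,1)$, $0<\kappa\le1$ and $n\in\mathbb N$. Let $\{u_j\}$ consist of $n$ copies of each of the two vectors $(2n)^{-1/2}(1,\pm\kappa)$, together with $(0,\sqrt{1-\kappa^2})$ if $\kappa<1$. This is a normalized tight frame of $H=\mathbb C^2$. Put $f_j=\diag(\gamma,\lambda)u_j$. Then $\{f_j\}$ has lower bound $\gamma^2$, and $M$ can be identified with $\mathbb C^2$ in such a way that $u_j=Pe_j$.

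The function $N$ is invariant under conjugation by $\diag(1,-1)$. A unique minimizer would therefore be diagonal. Among diagonal unitaries $I$ minimizes every $\eta_j$, so uniqueness fails as soon as $I$ is not a minimizer.

Under the rotation by the angle $t$ the first $2n$ vectors have the squared errors
\[
 \frac1{2n}\bigl(a+2g(1-\cos t)\mp2b\sin t\bigr),
\]
where
\[
 a=(1-\gamma)^2+\kappa^2(\lambda-1)^2,\qquad g=\gamma+\lambda\kappa^2,\qquad b=\kappa(\lambda-\gamma).
\]
Their contribution to the second derivative of $N^p$ at $t=0$ is
\[
 (2n)^{1-p/2}\,p\,a^{p/2-1}\bigl(g-(2-p)b^2/a\bigr).
\]
It is negative when $2-p>ga/b^2$.

If $p<2-\gamma$, take $\kappa=\lambda^{-3/4}$. Then $ga/b^2\to\gamma$ as $\lambda\to\infty$. Fix a large $\lambda$, and then take $n$ so large that the negative contribution outweighs that of the last vector, which does not depend on $n$. Then $I$ is not a minimizer.

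If $p<4-2\sqrt2$, take $n=\kappa=1$ and $\lambda=\sqrt2$. Then $\{f_1,f_2\}$ is a basis, and $ga/b^2\to2\sqrt2-2$ as $\gamma\to0$. For small $\gamma$ this basis has more than one $l_p$-symmetric approximation.
\end{example}

Proposition \ref{dominate} also describes all the error bounds that can be met simultaneously.

\begin{corollary}\label{tolerance}
For numbers $t_j\ge0$ the following are equivalent:
\begin{enumerate}
\item[(i)] some normalized tight frame $\{\mu_j\}$ weakly similar to $\{f_j\}$ satisfies $\|\mu_j-f_j\|\le t_j$ for all $j$;
\item[(ii)] there is such a frame that spans $K$;
\item[(iii)] $\beta(w)\le\sum_jw_jt_j^2$ for all finitely supported $w\ge0$.
\end{enumerate}
\end{corollary}

\begin{proof}
Only (iii)$\Rightarrow$(ii) needs an argument. Apply the minimax theorem to $\sum_jw_j(\eta_j(X)-t_j^2)$, with $w$ ranging over the finitely supported probability vectors. It gives $X\in\mathcal C$ with $\eta_j(X)\le t_j^2$ for all $j$. Now use Proposition \ref{dominate}.
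\end{proof}

\section{$l_p$-symmetric orthogonalization of Riesz bases}

Let $\{f_j\}$ be a Riesz basis of $K$. Then $P=I$ and the competitors are all orthonormal systems in $H$, so we speak of \emph{$l_p$-symmetric orthogonalizations}. We first show that their existence cannot be tested on the L\"owdin basis $\{We_j\}$.

\begin{example}\label{ex-lowdin}
Let $x_1,y_1,x_2,y_2,\dots$ be orthonormal in $H=l_2$, and let $F=I+\sum_kx_k\otimes y_k$. On each plane ${\rm span}\{x_k,y_k\}$ the singular values of $F$ are $(\sqrt5\pm1)/2$. So $f_j=Fe_j$ is a Riesz basis, and
\[
 \|e_j-f_j\|^2=\sum_k|\langle e_j,y_k\rangle|^2,\qquad
 \|We_j-f_j\|^2\ge\frac19\sum_k|\langle e_j,x_k\rangle|^2 .
\]
For $p<2$ use a single pair with $y_1=e_1$ and $x_1\notin l_p$. For $2<p<\infty$ let $x_k=e_{2k}$, and let the $y_k$ be the normalized indicator functions of disjoint sets of $2^k$ odd integers. In both cases $\|I-F\|_{(p)}<\infty$ and $\|W-F\|_{(p)}=\infty$.
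\end{example}

Put $a_{ij}=|\langle f_i,f_j\rangle-\langle e_i,e_j\rangle|^2$, and for a set $S$ of indices let
\[
 h(S)=\sum_{i,j\in S}a_{ij}.
\]
The classical condition for quadratic closeness to an orthonormal basis is $h(\mathbb N)<\infty$, see \cite[Ch.~VI, \S3]{GK}. The next proposition is a local version of it. It is related to the splitting of a matrix into a part with small rows and a part with small columns, as used for Schur multipliers in \cite{DD}.

\begin{proposition}\label{gram}
If an orthonormal system satisfies $\|\mu_j-f_j\|\le t_j$ for all $j$, then $h(S)\le(1+\sqrt D)^2\sum_{j\in S}t_j^2$ for all $S$. Conversely, if $h(S)\le\sum_{j\in S}t_j^2$ for all finite $S$, then some orthonormal basis of $K$ satisfies $\|\mu_j-f_j\|\le\sqrt2\,t_j/(1+\sqrt C)$ for all $j$.
\end{proposition}

\begin{proof}
Take $T$ from Lemma \ref{linear}(i). The number $h(S)$ is the squared Hilbert-Schmidt norm of the compression of $\re T$ to the coordinates in $S$. It is therefore at most $\sum_{j\in S}\|Te_j\|^2$, which proves the first assertion.

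For the converse let $w\ge0$ have finite support, labelled so that $w_1\ge\dots\ge w_n>0$. The vectors $f_1,\dots,f_n$ form a Riesz basis of their span with bounds $C$ and $D$. Let $\Gamma_n$ be their Gram matrix, and let $T$ be the upper triangular matrix with real diagonal and $\re T=\Gamma_n-I$. Then $\|Te_j\|^2=a_{jj}+4\sum_{i<j}a_{ij}$. By Lemma \ref{linear}(ii),
\begin{equation}\label{layer}
 (1+\sqrt C)^2\beta(w)\le2\sum_{i,j}\min(w_i,w_j)\,a_{ij}=2\int_0^\infty h(\{j:w_j>s\})\,ds .
\end{equation}
Under our hypothesis the right side is at most $2\sum_jw_jt_j^2$, and Corollary \ref{tolerance} applies.
\end{proof}

\begin{theorem}\label{riesz}
Let $0<p\le\infty$.
\begin{enumerate}
\item[(i)] Every Riesz basis has at most one $l_p$-symmetric orthogonalization if and only if $4-2\sqrt2\le p<\infty$.
\item[(ii)] For a Riesz basis $\{f_j\}_{j\in\mathbb N}$ and $p\ne2$ put
\[
 h_n=\sup_{|S|\le n}h(S)\quad\text{if }p>2,\qquad h_n=\inf_{|S|<n}h(\mathbb N\setminus S)\quad\text{if }p<2 .
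\]
An $l_p$-symmetric orthogonalization exists if and only if the sequence $\{\sqrt{h_n/n}\}$ belongs to $l_p$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The uniqueness proof in Theorem \ref{main} used the hypothesis $p\ge2-\sqrt C$ only to invoke Theorem \ref{convex}. It applies without change under hypothesis (b) of that theorem. Example \ref{ex-sharp} covers the other values of $p$.

(ii) By Theorem \ref{main} we have to decide when $\delta_p<\infty$. A star denotes the non-increasing rearrangement, and $c$ denotes a constant independent of $n$.

Let $p>2$. If errors $\{t_j\}\in l_p$ are achieved and $p$ is finite, Proposition \ref{gram} gives $h_n\le c\sum_{k\le n}(t_k^*)^2$. Hardy's inequality in $l_{p/2}$ yields the condition. For $p=\infty$ we get $h_n\le cn$ directly. Conversely, the terms with $n/2\le k\le n$ show that $h_n\le2\sum_{k\le n}h_{2k}/k$. Hence \eqref{layer} gives
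\[
 \beta(w)\le4\sum_kw_k^*\,h_{2k}/k .
\]
If $\{h_n/n\}\in l_{p/2}$, then H\"older's inequality and Theorem \ref{main}(iii) show that $\delta_p<\infty$.

Let $p<2$. Since $h_n$ is non-increasing, the condition is equivalent to
\begin{equation}\label{dyadic}
 \sum_{m\ge0}2^{m(1-p/2)}\,h_{2^m}^{p/2}<\infty .
\end{equation}
If errors $\{t_j\}\in l_p$ are achieved, Proposition \ref{gram} gives $h_n\le c\sum_{k\ge n}(t_k^*)^2$. Hence
\[
 h_{2^m}^{p/2}\le c^{p/2}\sum_{l\ge m}2^{lp/2}(t_{2^l}^*)^p .
\]
The series \eqref{dyadic} is then bounded by a multiple of $\sum_l2^l(t_{2^l}^*)^p$, which is finite.

Conversely, assume \eqref{dyadic}. Taking unions of nearly optimal sets and initial segments, we find $\emptyset=S_0\subseteq S_1\subseteq\cdots$ with union $\mathbb N$ such that
\[
 |S_m|\le2^{m+2},\qquad h(\mathbb N\setminus S_m)\le h_{2^m}+2^{-2m/p}.
\]
For $j\in S_{m+1}\setminus S_m$ put $t_j^2=2\sum_{i\notin S_m}a_{ij}$. Charging each pair $(i,j)$ to an index that enters the sets $S_m$ first, we see that $h(S)\le\sum_{j\in S}t_j^2$ for all finite $S$. By H\"older's inequality,
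\[
 \sum_jt_j^p\le\sum_m|S_{m+1}|^{1-p/2}\bigl(2h(\mathbb N\setminus S_m)\bigr)^{p/2}<\infty .
\]
Proposition \ref{gram} shows that $\delta_p<\infty$.
\end{proof}

\section{Approximation of frames without weak similarity}

Let the index set be $\mathbb N$, and put
\[
 \widetilde\delta_p=\inf\{\|X-F\|_{(p)}:X:l_2\to H\text{ is a partial isometry}\}.
\]
This is the $l_p$-distance from $\{f_j\}$ to all normalized tight frames of subspaces of $H$. Chiumiento proved that $\widetilde\delta_2$ is attained whenever it is finite, \cite{Ch}. No other exponent has this property.

\begin{theorem}\label{global}
Let $0<p\le\infty$, and suppose that $p>2$ or $C\ge1$. Then $\widetilde\delta_p$ is the minimum of $\|X-F\|_{(p)}$ over all contractions $X:l_2\to H$. For $p\ge1$, with conjugate exponent $p'$,
\[
 \widetilde\delta_p=\sup\Bigl(\re\sum_j\langle f_j,z_j\rangle-\Bigl\|\sum_jz_j\otimes e_j\Bigr\|_{c_1}\Bigr),
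\]
where the supremum is over finitely supported sequences in $H$ with $\|\{\|z_j\|\}\|_{p'}\le1$.

Let $\widetilde\delta_p$ be finite. If $C\ge1$, it is attained by a normalized tight frame of $K$. If $1<p<\infty$, it is attained at most once.
\end{theorem}

\begin{proof}
The minimum over contractions exists by compactness and lower semicontinuity. For $p\ge1$ the minimax theorem identifies it with the displayed supremum. If it is finite and $1<p<\infty$, the minimizing contraction is unique by strict convexity. It remains to pass from a given contraction $X_0$ to partial isometries.

Let $p>2$. Let $\Pi$ be the projection onto the closed span of the indicator functions of infinitely many disjoint finite sets, of sizes $n_k$. On the $k$-th set $\|\Pi e_j\|=n_k^{-1/2}$, so $\|\Pi\|_{(p)}$ can be made arbitrarily small. Choose $V:l_2\to H$ with $VV^*=I$ and $V=V\Pi$. Put $X_1=X_0(I-\Pi)$ and
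\[
 X=X_1+(I-X_1X_1^*)^{1/2}V .
\]
Then $XX^*=I$ and $X-X_0=(X-X_0)\Pi$. Hence $\|X-X_0\|_{(p)}\le2\|\Pi\|_{(p)}$, as required.

Let $C\ge1$. Among the contractions $X$ with $\|Xe_j-f_j\|\le\|X_0e_j-f_j\|$ for all $j$, choose one that minimizes $\sum_j2^{-j}\|Xe_j-f_j\|^2$. Its range lies in $K$, since otherwise projecting onto $K$ would lower the sum. On $K$ put $\Omega=FF^*\ge I$, $Q=I-XX^*\ge0$ and $E=XF^*-I$. We show that $Q=0$.

Apply Lemma \ref{riccati} to $\Omega^{1/2}E\Omega^{-1/2}$ and $\Omega^{1/2}Q\Omega^{1/2}$, and put $\Lambda=\Omega^{-1/2}Y\Omega^{-1/2}\ge0$. Then $\Lambda\Omega\Lambda+E\Lambda+\Lambda E^*=Q$, which says that
\begin{equation}\label{lambda}
 (X+\Lambda F)(X+\Lambda F)^*=I+2\Lambda .
\end{equation}
So $X'=(I+\Lambda)^{-1}(X+\Lambda F)$ is a contraction, and $X'-F=(I+\Lambda)^{-1}(X-F)$. By minimality $(I+\Lambda)^{-1}$ preserves the norm of each vector $(X-F)e_j$. Hence $\Lambda X=\Lambda F$. Now \eqref{lambda} gives $Q=\Lambda^2(I+\Lambda)^{-2}$, while $\Lambda Q\Lambda=\Lambda(I-\Omega)\Lambda\le0$. Therefore $\Lambda=0$ and $Q=0$.
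\end{proof}

\begin{example}
For every $p\ne2$ and $C<1$ there is a frame with lower bound $C$ for which $\widetilde\delta_p$ is finite and not attained. For $p>2$ multiply a non-zero normalized tight frame by $\sqrt C$. Then $F$ is a contraction but not a partial isometry, and $\widetilde\delta_p=0$ by Theorem \ref{global}.

Let $p<2$. Enlarging $C$, we may assume that $1/2<\gamma^2<1$. Fix $n$ with
\[
 n^{-1/2}\max(1,n^{1-1/p})<1-\gamma .
\]
Let $v=n^{-1/2}(1,\dots,1)\in\mathbb C^n$ and $F_0=I-(1-\gamma)\,v\otimes v$. Let $g\in l_2$ be the unit vector proportional to $\{1/j!\}$, and write $g^*=\langle\,\cdot\,,g\rangle$. The operator
\[
 F=F_0\oplus g^*:\mathbb C^n\oplus l_2\to H=\mathbb C^n\oplus\mathbb C
\]
defines a frame of $H$ with bounds $\gamma^2$ and $1$. For contractions $A$ on $\mathbb C^n$ put
\[
 \psi(A)=\|A-F_0\|_{(p)}^p+\tr(I-AA^*)^{p/2}.
\]
The minimum $m$ of $\psi$ satisfies $m\le\psi(F_0)=(1-\gamma^2)^{p/2}<\gamma^p$.

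We first show that $\widetilde\delta_p^{\,p}\le m$. The unit vectors $y_k$ proportional to $g_{2k}e_{2k-1}-g_{2k-1}e_{2k}$ have disjoint supports and are orthogonal to $g$. Their $l_p$-norms tend to $1$. Write $I-AA^*=\sum_{i\le n}\lambda_i\,\xi_i\otimes\xi_i$ with orthonormal $\xi_i$, and put $R_k=\sum_i\sqrt{\lambda_i}\,\xi_i\otimes y_{k+i}$. The operators
\[
 X_k=\begin{pmatrix}A&R_k\\0&g^*\end{pmatrix}
\]
satisfy $X_kX_k^*=I$ and $\|X_k-F\|_{(p)}^p\to\psi(A)$.

Now suppose that a partial isometry $X$ satisfies $\|X-F\|_{(p)}^p\le m$. Then $\|X-F\|\le\|X-F\|_{c_2}<\gamma$, so $X^*$ is injective and $XX^*=I$. Let $(A\ \ R)$ be the upper block row of $X$, so that $RR^*=I-AA^*$. By Jensen's inequality,
\[
 \|Re_j\|^p\ge\langle(R^*R)^{p/2}e_j,e_j\rangle ,
\]
with equality only if $e_j$ is an eigenvector of $R^*R$. Therefore
\[
 m\ge\|X-F\|_{(p)}^p\ge\|A-F_0\|_{(p)}^p+\|R\|_{(p)}^p\ge\psi(A)\ge m .
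\]
Equality throughout forces the lower block row of $X$ to be $(0\ \ g^*)$ and $R^*R$ to be diagonal. From $XX^*=I$ we get $Rg=0$. No entry of $g$ vanishes, so $R=0$ and $A$ is unitary. Since $\|A-F_0\|_{(p)}\le1$, it follows that
\[
 1-\gamma\le\|(A-F_0)v\|\le n^{-1/2}\sum_{j\le n}\|(A-F_0)e_j\|\le n^{-1/2}\max(1,n^{1-1/p}).
\]
This contradicts the choice of $n$. Hence $\widetilde\delta_p$ is not attained.
\end{example}

\end{document}
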